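\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Polyhedral resolutions and Ferrers ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the edge ideals whose minimal free resolution is supported
on a polyhedral complex with vertices at the exponent vectors of the
generators. They are exactly the sums, in disjoint sets of variables,
of squarefree specializations of Ferrers ideals. The same graphs arise
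if arbitrary polyhedral complexes are allowed but the resolution is
required to exist for all blow-ups of the graph. It follows that a
linear resolution need not be polyhedral. We give an example in nine
variables and show that almost no edge ideal with a linear resolution
has a polyhedral minimal resolution. On the other hand, every monomial
ideal with a $2$-linear resolution has an explicit polyhedral
resolution of less than three times the minimal size.
\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolutions that Corso and Nagel found for Ferrers
graphs, threshold graphs and quadratic strongly stable ideals
(see \cite{CN1,CN2}) share two features that seem unrelated. One is
algebraic: each of them comes from the resolution of a Ferrers ideal by
identifying variables. The other is geometric: each is supported on a
complex of convex polytopes that can be drawn inside the Newton
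polytope of the ideal, with one vertex at each generator. We call such
a complex a Newton complex. It is natural to ask how far each of the
two features extends and, in particular, whether all $2$-linear
resolutions of monomial ideals are polyhedral.

The main result of this paper is that the two features are equivalent.
A quadratic monomial ideal has a linear resolution on a Newton complex
if and only if it is a specialization of a Ferrers ideal
(Theorem~\ref{thm-squares}). For edge ideals no linearity assumption is
needed. The minimal resolution lives on a Newton complex precisely when
every component of the graph is such a specialization or,
equivalently, the complement of an interval graph
(Theorem~\ref{thm-main}). These results are proved in
Section~\ref{sec-newton}, along with an analogue in higher degree. In
Section~\ref{sec-blow} we allow arbitrary polyhedral complexes and show
that the same graphs are the only ones all of whose blow-ups have
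polyhedral minimal resolutions (Theorem~\ref{thm-blow}). Moreover, only
$2^{o(n^2)}$ of the at least $2^{\lfloor n^2/4\rfloor}$ edge ideals in
$n$ variables with a linear resolution have a polyhedral minimal
resolution. The failure is a narrow one, however. After some
preliminaries, we construct in Section~\ref{sec-trees} a polyhedral
resolution of every monomial ideal with a $2$-linear resolution that is
at most one step longer than the minimal one and less than three times
as large.

\smallskip

Nagel and Reiner \cite{NR} extended the construction of \cite{CN2} to
higher degree; see also \cite{Si}. Dochtermann and Engstr\"om \cite{DE}
proved that complements of interval graphs have polyhedral minimal
resolutions. Thus the existence part of our classification is
essentially theirs, and what is new is that no other graphs occur. If
convexity is given up, more can be done. Horwitz \cite{H} obtained
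regular cell complexes for a large class of $2$-linear resolutions. All
of these resolutions are supported on CW complexes by \cite{BW} and
\cite{HHZ}, and Chen \cite{Ch} described their differentials. Monomial
ideals without a cellular minimal resolution are known (see \cite{RW}
and \cite{V}), but to our knowledge Example~\ref{ex-nine} is the first
$2$-linear resolution that is shown not to be polyhedral. We do not
obtain a criterion for a single graph to have a minimal resolution on
an arbitrary polyhedral complex (see Example~\ref{ex-net}).

\section{Preliminaries} \label{sec-prel}

Let $K$ be any field and $S=K[x_1,\ldots,x_n]$. For
$W\subset[n]=\{1,\ldots,n\}$ we put $x_W=\prod_{i\in W}x_i$, and we
write $\RR^W$ for the span of the unit vectors $e_i\in\RR^n$ with
$i\in W$. Graphs are finite and simple. The {\it edge ideal} of a graph
$G$ on $[n]$ is $I_G=(x_ix_j \mid ij \text{ is an edge of } G)$. We
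always denote the complement of $G$ by $H$, and we write $c(W)$ for the
number of connected components of the induced subgraph $H[W]$. A
{\it gap} of $G$ is a set of four vertices on which $G$ induces exactly
two disjoint edges. Hochster's formula \cite[Corollary 5.12]{MS} gives,
for $|W|\geq 2$,
\begin{equation} \label{eq-lin}
\beta_{|W|-2,\,x_W}(I_G)=c(W)-1,
\end{equation}
and, for $|W|=4$,
\begin{equation} \label{eq-gap}
\beta_{1,\,x_W}(I_G)\neq 0 \quad\text{if and only if}\quad W
\text{ is a gap.}
\end{equation}

We use three classical theorems. By Fr\"oberg \cite{F}, $I_G$ has a
linear resolution if and only if $H$ is chordal. By Gavril \cite{G}, a
graph is chordal if and only if it is the intersection graph of a
family of subtrees of a tree. It is an {\it interval graph} if the tree
can be taken to be a path. An {\it asteroidal triple} is a set of three
pairwise nonadjacent vertices, any two of which are joined by a path
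that contains no neighbor of the third. By Lekkerkerker and Boland
\cite{LB}, the interval graphs are exactly the chordal graphs without
asteroidal triples.

\medskip

In this paper a {\it cell complex} is a finite regular CW complex in
which the intersection of two closed cells is empty or a closed cell.
Every polyhedral complex is a cell complex. Our constructions are
polyhedral, whereas the obstructions in Section~\ref{sec-blow} apply to
all cell complexes. They rely on the following familiar properties of
polytopes.

\begin{lemma} \label{lem-cell}
Let $P$ be a cell of a cell complex. Then the graph of $P$ is
connected, no proper face of $P$ contains all its vertices, and each
vertex of $P$ lies on at least $\dim P$ edges of $P$.
\end{lemma}

\begin{proof}
The first claim holds because $P$ is connected. The faces of $P$,
including the empty one, form a graded lattice in which all intervals
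of length two have four elements. So in any interval each element of
rank at least two is the join of two elements that it covers. By
induction it is a join of atoms of the interval. This proves the second
claim. It also shows that the set of edges at a given vertex grows
strictly along a maximal chain of faces from that vertex to $P$.
\end{proof}

Label the vertices of a cell complex $X$ by monomials, and label each
cell by the least common multiple of the labels of its vertices. The
homogenized augmented chain complex of $X$ is a complex $\cF_X$ of free
$S$-modules; see \cite{BS} or \cite{MS}. Let $I$ be the ideal generated
by the vertex labels. We say that $X$ {\it supports a resolution} of
$I$ if $\cF_X$ is a free resolution of $S/I$. For a monomial $m$, let
$X_{\leq m}$ be the subcomplex of cells whose labels divide $m$. Bayer
and Sturmfels \cite[Proposition 1.2]{BS} proved:

\begin{lemma} \label{lem-crit}
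The complex $X$ supports a resolution if and only if each $X_{\leq m}$
is empty or acyclic over $K$.
\end{lemma}

The resolution is minimal if and only if no cell has the same label as
one of its facets. In this case there are exactly $\beta_{i,m}(I)$
cells of dimension $i$ with label $m$, and we identify the vertices
with the minimal generators of $I$. Moreover, $X_{\leq m}$ then
supports the minimal resolution of the ideal generated by those
generators that divide $m$. If $I$ is generated in degree $d$, we call
the resolution {\it linear} if the label of each $i$-cell has degree
$i+d$. A linear resolution is minimal.

\begin{definition}
A {\it Newton complex} is a labeled polyhedral complex in $\RR^n$ in
which every vertex is the exponent vector of its label.
\end{definition}

\begin{example} \label{ex-ferrers}
A {\it Ferrers ideal} is, up to renaming the variables, an ideal
\[
I_\lambda=(y_iz_j \mid 1\leq i\leq r,\ 1\leq j\leq\lambda_i),
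\qquad \lambda_1\geq\cdots\geq\lambda_r\geq 1.
\]
Let $X_\lambda$ consist of the products of simplices
$\Delta_A\times\Delta_B$ such that $y_iz_j\in I_\lambda$ for all
$i\in A$ and $j\in B$. This is a Newton complex, and it supports a
linear resolution of $I_\lambda$ by \cite[Theorem 3.2]{CN1}.
\end{example}

Let $R$ be another polynomial ring and $\sigma\colon R\to S$ a
$K$-algebra map that sends variables to variables. Let $J\subset R$ be
a monomial ideal and $\cF$ the minimal free resolution of $R/J$. We
call $I=\sigma(J)S$ a {\it specialization} of $J$ if $\cF\otimes_RS$ is
a resolution of $S/I$. It is then the minimal one, so specializations
can be composed. In \cite{CN2} the word is used for every image of $J$;
we reserve it for the images that inherit the resolution. The next
lemma is standard.

\begin{lemma} \label{lem-lift}
Let $X$ support a minimal resolution of $I\subset S$. Give the vertices
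of $X$ new labels in $R$ such that, for every cell, $\sigma$ maps its
new label to its old one. Then the relabeled complex $\widetilde X$
supports the minimal resolution of an ideal of which $I$ is a
specialization.
\end{lemma}

\begin{proof}
We have $\cF_{\widetilde X}\otimes_RS=\cF_X$. As $S$ is free over
$\sigma(R)$, we may assume that $\sigma$ is onto. Its kernel is then
generated by linear forms, and by induction we may assume that it is
generated by one form $\ell$. The long exact homology sequence shows
that multiplication by $\ell$ is surjective on the higher homology of
$\cF_{\widetilde X}$. This homology vanishes by Nakayama's lemma.
Minimality is clear.
\end{proof}

\section{Trees} \label{sec-trees}

We begin with the positive result, a polyhedral resolution for every
edge ideal with a linear resolution. Throughout this section $H$ is
chordal. Choose subtrees $T_1,\ldots,T_n$ of a finite tree $T$ such
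that $ij$ is an edge of $G$ if and only if $T_i\cap T_j=\emptyset$. We
may assume that all vertices of $T$ have degree at most three, since a
vertex of larger degree can be expanded into a tree, both in $T$ and in
each $T_i$ that contains it. Regard $T$ as a metric space with edges of
length one. The vertices of $T$ and the midpoints of its edges are
called {\it nodes}.

\begin{definition}
A node $t$ {\it separates} $i$ and $j$ if $T_i$ and $T_j$ lie in
different components of $T\setminus\{t\}$. Set
\[
P_t:=\conv\{e_i+e_j \mid t \text{ separates $i$ and $j$}\}.
\]
We denote by $X_T$ the collection of all faces of the polytopes $P_t$,
where the vertex $e_i+e_j$ has the label $x_ix_j$.
\end{definition}

When the $T_i$ are the leaves of $T$, this is the decomposition of the
second hypersimplex that Kapranov \cite{K} attached to a tree.

\begin{example}
Let $G$ be a triangle. If $T_1,T_2,T_3$ are the leaves of a tripod,
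then $X_T$ is a solid triangle whose interior has the same label as its
edges. If they are three vertices of a path, then $X_T$ consists of two
edges, and the resolution is minimal.
\end{example}

\begin{theorem} \label{thm-tree}
$X_T$ is a Newton complex that supports a resolution of $I_G$. If
$c(W)=1$, then no cell has the label $x_W$. If $c(W)\geq 2$, then there
is an integer $p$ with $0\leq p\leq c(W)-2$ such that the cells with
label $x_W$ are $c(W)-1+p$ cells of dimension $|W|-2$ and $p$ cells of
dimension $|W|-1$. If $T$ is a path, then the resolution is linear.
\end{theorem}

\begin{proof}
Lift each point $e_i+e_j$, where $ij$ is an edge of $G$, to the height
$\dist(T_i,T_j)$. For a node $t$, define a linear form $\ell_t$ by
$\ell_t(e_i)=\dist(t,T_i)$ if $t\notin T_i$, and let $\ell_t(e_i)$ be
larger than the diameter of $T$ otherwise. Then
\[
\ell_t(e_i+e_j)\geq\dist(T_i,T_j),
\]
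with equality if and only if $t$ separates $i$ and $j$. So every
nonempty $P_t$ is the projection of an upper face of the convex hull of
the lifted points. Hence $X_T$ is a subcomplex of a regular subdivision
of the Newton polytope of $I_G$. Its vertices are all the generators of
$I_G$.

The subcomplex $(X_T)_{\leq x_W}$ consists of the faces of the
polytopes $P_t\cap\RR^W$. It is therefore the complex that belongs to
the family $(T_i)_{i\in W}$. Thus we may assume $W=[n]$ for the rest of
the proof.

By Lemma~\ref{lem-crit} we must show that $X_T$ is acyclic if $G$ has
an edge. The nodes that separate $i$ and $j$ are the nodes of a
segment $B_{ij}\subset T$, possibly a single point. The polytopes $P_t$
cover $X_T$, and the segments $B_{ij}$ cover a subspace $U$ of $T$. In
both covers all nonempty intersections are contractible. Some polytopes
$P_t$ meet if and only if their nodes $t$ separate a common pair, and
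some segments $B_{ij}$ meet if and only if their pairs are separated by
a common node. Hence the nerve theorem and Dowker's theorem
\cite[Theorems 10.6 and 10.9]{Bj} show that $X_T$ is homotopy
equivalent to $U$. Let $t\neq t'$ be nodes in $U$. At least two
components of $T\setminus\{t\}$ contain one of the subtrees, so some
$T_i$ lies in a component that misses $t'$. Likewise, some $T_j$ lies
in a component of $T\setminus\{t'\}$ that misses $t$. Then
$t,t'\in B_{ij}$. So $U$ is a connected subspace of a tree, and it is
contractible.

It remains to count the cells with label $x_{[n]}$. They are faces of
polytopes $P_t$ for which $t$ lies in no $T_i$. Such a node sorts the
components of $H$ into two or three nonempty groups. In particular,
$c:=c([n])\geq 2$. If there are two groups, with vertex sets $A$ and
$B$, then $P_t=\Delta_A\times\Delta_B$ has dimension $n-2$, and its
proper faces have smaller labels. If there are three groups $A,B,C$,
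then $P_t$ is the matroid base polytope
\[
\Bigl\{\xi\in\RR^n_{\geq0} \Bigm| \sum_{i\in[n]}\xi_i=2,\ \
\sum_{i\in A}\xi_i\leq1,\ \ \sum_{i\in B}\xi_i\leq1,\ \
\sum_{i\in C}\xi_i\leq1\Bigr\}
\]
of dimension $n-1$. Its proper faces with label $x_{[n]}$ are
$\Delta_A\times\Delta_{B\cup C}$ and the two analogous products, which
have dimension $n-2$.

Choose one point of $T$ in each of the $c$ components of $\bigcup T_i$.
A node that produces three groups is a branch point of the subtree
spanned by these points. That subtree has at most $c-2$ branch points,
and none if $T$ is a path. This bounds the number $p$ of cells of
dimension $n-1$. Since $I_G$ has a linear resolution, a comparison of
Euler characteristics with \eqref{eq-lin} shows that there are $c-1+p$
cells of dimension $n-2$.
\end{proof}

\begin{corollary} \label{cor-three}
Every monomial ideal $I$ with a $2$-linear resolution has a resolution
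on a polyhedral complex of dimension at most $\pd I+1$ with the
following property. If $\beta=\sum_i\beta_{i,m}(I)$ is positive, then
at most $3\beta-2$ cells have the label $m$, and if $\beta=0$, then
none has.
\end{corollary}

\begin{proof}
For squarefree $I$ this follows from Theorem~\ref{thm-tree} and
\eqref{eq-lin}. In general, apply it to the polarization of $I$ and
depolarize the labels. This identifies the two lcm-lattices, so it
preserves resolutions and multigraded Betti numbers \cite{GPW}.
\end{proof}

If $T$ is a path, then $X_T$ is the complex of Dochtermann and
Engstr\"om \cite{DE}. It always comes from a Ferrers ideal.

\begin{corollary} \label{cor-interval}
If $G$ has an edge and $H$ is an interval graph, then $I_G$ is a
specialization of a Ferrers ideal.
\end{corollary}

\begin{proof}
Let $T$ be a path. Relabel the vertex $x_ix_j$ of $X_T$ by $y_iz_j$,
where $T_i$ lies to the left of $T_j$, and put
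$\sigma(y_i)=\sigma(z_i)=x_i$. Each cell is a product
$\Delta_A\times\Delta_B$ with $A$ to the left of $B$. Its new label is
$y_Az_B$, so Lemma~\ref{lem-lift} applies. The sets
$\{j \mid T_j \text{ lies to the right of } T_i\}$ are totally ordered
by inclusion. Hence the new labels generate a Ferrers ideal.
\end{proof}

\section{Newton complexes} \label{sec-newton}

We now determine when a Newton complex can support a minimal
resolution. First we check that specialization never leaves the class
of Newton complexes.

\begin{lemma} \label{lem-embed}
Every specialization of a Ferrers ideal has a linear resolution on a
Newton complex.
\end{lemma}

\begin{proof}
Let $I=\sigma(I_\lambda)S$ be a specialization. The two ideals have the
same number of generators, so $\sigma$ is injective on the generators
of $I_\lambda$. Since all $y_iz_1$ and all $y_1z_j$ are generators,
$\sigma$ is injective on the $y_i$ and on the $z_j$.

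Let $\pi$ be the linear map that $\sigma$ induces on exponent vectors.
We claim that $\pi$ is injective on $X_\lambda$. A point of $X_\lambda$
is a pair $(p,q)$ of probability vectors such that
$y_iz_j\in I_\lambda$ whenever $p_iq_j>0$. Suppose that
$\pi(p,q)=\pi(p',q')$. If $p=p'$, then $q=q'$. Otherwise, choose $i$
and $i'$ with $p_i>p'_i$ and $p'_{i'}>p_{i'}$. Comparing the
coordinates at $\sigma(y_i)$ and $\sigma(y_{i'})$, we find $j$ and $j'$
with
\[
\sigma(z_j)=\sigma(y_i),\quad q'_j>0,\qquad
\sigma(z_{j'})=\sigma(y_{i'}),\quad q_{j'}>0.
\]
Then $y_iz_{j'}$ and $y_{i'}z_j$ are distinct generators with the same
image, a contradiction.

So $\pi(X_\lambda)$ is a Newton complex isomorphic to $X_\lambda$. The
image of the cell $\Delta_A\times\Delta_B$ has the label
$\sigma(y_Az_B)$, because the square of any variable that divides both
$\sigma(y_A)$ and $\sigma(z_B)$ is one of its vertices. Therefore
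$\cF_{\pi(X_\lambda)}=\cF_{X_\lambda}\otimes_RS$.
\end{proof}

For the converse we isolate a combinatorial property of Newton
complexes. It will reappear in Section~\ref{sec-blow}.

\begin{definition}
A labeled cell complex is {\it tight} if, for each cell $P$ and each
variable $x_v$, the vertices of $P$ whose labels are not divisible by
$x_v$ are the vertices of a face of $P$. We denote this face, which may
be empty, by $P\setminus v$.
\end{definition}

Newton complexes are tight, as we can intersect $P$ with a coordinate
hyperplane. Subcomplexes of tight complexes are tight.

\begin{lemma} \label{lem-nogap}
If $G$ is connected and the minimal resolution of $I_G$ is supported on
a tight complex $X$, then $G$ has no gap.
\end{lemma}

\begin{proof}
Suppose that $G$ has a gap, and choose one whose edges $ab$ and $cd$
are as close as possible. We may assume that a shortest path between
these edges runs from $a$ to $c$. Let $v$ be its second vertex. If the
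path had length at least three, then $av$ and $cd$ would form a closer
gap. So $v$ is adjacent to both $a$ and $c$. Passing to a subcomplex,
we may assume that $a,b,c,d,v$ are the only vertices of $G$.

The complex $X_{\leq x_ax_bx_cx_d}$ has just the vertices $x_ax_b$ and
$x_cx_d$, so they are joined by an edge $E$. Consecutive members of the
list $x_ax_b$, $x_ax_v$, $x_cx_v$, $x_cx_d$ lie in a connected
subcomplex $X_{\leq m}$ with $\deg m=3$. Thus $E$ lies on a cycle.
Since $X$ is acyclic, $E$ is a face of a $2$-cell $P$.

A third vertex of $P$ has the form $x_ux_v$. By symmetry we may assume
that $\{a,b\}=\{u,u'\}$. Then $P\setminus u'$ is a proper face of $P$
that contains $x_ux_v$ and $x_cx_d$. So it is an edge with label
$x_ux_vx_cx_d$. This contradicts \eqref{eq-gap}, because $v$ is
adjacent to $c$.
\end{proof}

\begin{proposition} \label{prop-tight}
Suppose that $G$ has no gap and that the minimal resolution of $I_G$ is
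supported on a tight complex $X$. Then:
\begin{enumerate}
\item[(i)] The resolution is linear.
\item[(ii)] The vertices of a cell with label $x_W$ are the edges of a
complete bipartite graph with vertex set $W$.
\item[(iii)] $H$ is an interval graph.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq-gap}, every edge of $X$ has a label of degree three.
Let $F$ be a facet of a cell $P$ of positive dimension. Let $D$ be the
nonempty set of all $v$ such that $x_v$ divides the label of $P$ but
not that of $F$. For $v\in D$ the proper face $P\setminus v$ contains
$F$, so it equals $F$. By Lemma~\ref{lem-cell}, some edge joins a
vertex $f$ of $F$ to a vertex $g$ of $P$ outside $F$. Then $x_D$
divides $g$ and is coprime to $f$. Since the label of the edge has
degree three, we get $|D|=1$. Now (i) follows by induction on $\dim P$.

(ii) Let $P$ have the label $x_W$, and let $\Gamma$ be the graph on $W$
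whose edges are the vertices of $P$. Fix an edge $ij$ of $\Gamma$. For
$v\in W\setminus\{i,j\}$, the vertices of $P$ that divide $x_ix_jx_v$
form a face, by tightness. By (i) this face is a vertex or an edge.
Every edge of $P$ at $x_ix_j$ arises in this way, and there are at
least $\dim P=|W|-2$ of them. So all these faces are edges. In other
words:
\begin{quote}
for every edge of $\Gamma$, each other vertex is adjacent to exactly
one of its two ends.
\end{quote}
Hence the neighborhoods of $i$ and of $j$ partition $W$. Applying the
same statement to the edges at $i$ and at $j$ shows that $\Gamma$ is
the complete bipartite graph on these two parts.

(iii) By (i) and Fr\"oberg's theorem, $H$ is chordal. Suppose that
$\{a,b,c\}$ is an asteroidal triple. Let $B$ be the vertex set of a
path in $H$ from $b$ to $c$ that contains no neighbor of $a$. By
\eqref{eq-lin} there is a cell $P$ with label $x_ax_B$. No edge of $H$
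joins the two parts of the graph in (ii), so these parts are $\{a\}$
and $B$. The vertices of $P$ that divide $x_ax_bx_c$ are therefore
$x_ax_b$ and $x_ax_c$, and by tightness they span an edge. By symmetry,
$X$ has three edges with label $x_ax_bx_c$. But \eqref{eq-lin} allows
only two. So $H$ is an interval graph by the theorem of Lekkerkerker
and Boland.
\end{proof}

We can now prove the classification for edge ideals.

\begin{theorem} \label{thm-main}
For a graph $G$ without isolated vertices, the following are
equivalent:
\begin{enumerate}
\item[(a)] The minimal resolution of $I_G$ is supported on a Newton
complex.
\item[(b)] The minimal resolution of $I_G$ is supported on a tight cell
complex.
\item[(c)] Each connected component of $G$ is the complement of an
interval graph.
\item[(d)] The edge ideal of each connected component of $G$ is a
specialization of a Ferrers ideal.
\end{enumerate}
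\end{theorem}

\begin{proof}
We have seen that (a) implies (b). Assume (b). Restricting the complex
to the variables of one component, we obtain (c) from
Lemma~\ref{lem-nogap} and Proposition~\ref{prop-tight}. By
Corollary~\ref{cor-interval}, (c) implies (d).

Assume (d). Lemma~\ref{lem-embed} provides a Newton complex for each
component. These complexes lie in complementary coordinate subspaces,
and all their points have coordinate sum two. So their join $X$ is
again a Newton complex. Each $X_{\leq m}$ is a join of complexes that
are empty or acyclic, and no cell of $X$ has the same label as one of
its facets. Thus (a) follows from Lemma~\ref{lem-crit}.
\end{proof}

Next we allow squares among the generators. The usual polarization
does not reduce this case to the previous one (see
Example~\ref{ex-net}). Instead we separate the variables, in the sense
of \cite{FGH}, in a way that is dictated by the complex. For powers of
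the maximal ideal in three variables, a link between cellular
resolutions and polarizations was found by Lohne \cite{Lo}.

\begin{theorem} \label{thm-squares}
A monomial ideal generated in degree two has a linear resolution on a
Newton complex if and only if it is a specialization of a Ferrers
ideal.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem-embed}. For the other, let the Newton
complex $X$ support a linear resolution of $I$. We are going to relabel
$X$ by squarefree monomials so that it remains tight.

Suppose that $x_v^2\in I$, and put $N=\{u\neq v\mid x_ux_v\in I\}$. The
upper Koszul simplicial complex of $I$ in degree $x_v^2x_N$ is the
boundary of the simplex on $N\cup\{v\}$. By \cite[Theorem 1.34]{MS},
$X$ has a cell $Q$ of dimension $|N|$ with label $x_v^2x_N$. By
linearity, each edge of $X$ at $x_v^2$ leads to some $x_ux_v$ with
$u\in N$. Hence all these monomials are vertices of $Q$. Moreover,
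\begin{equation} \label{eq-star}
\text{every cell $P$ that contains $x_v^2$ is a face of $Q$,}
\end{equation}
because the face $P\cap Q$ of $P$ contains a vertex together with all
its neighbors in $P$.

If $Q\setminus v$ is empty, we put $A_v=N$ and $B_v=\emptyset$.
Otherwise its label $m$ is squarefree. By
Proposition~\ref{prop-tight}(ii), applied to $X_{\leq m}$, the vertices
of $Q\setminus v$ are the $x_ax_b$ with $a\in A_v$ and $b\in B_v$, for
some disjoint sets $A_v,B_v\subset N$. We claim that $A_v\cup B_v=N$.
If not, pick $a\in A_v$, $b\in B_v$ and $c\in N\setminus(A_v\cup B_v)$.
The face $Q\cap\RR^{\{v,a,b,c\}}$ is a pyramid with apex $x_cx_v$. So
it has an edge from $x_cx_v$ to $x_ax_b$, which contradicts linearity.

For $a\in A_v$ and $b\in B_v$, the midpoint of $x_ax_v$ and $x_bx_v$ is
also the midpoint of the vertices $x_v^2$ and $x_ax_b$ of $Q$. Since
every cell meets $Q$ in a face of $Q$, it follows that
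\begin{equation} \label{eq-diag}
\text{every cell that contains $x_ax_v$ and $x_bx_v$ contains $x_v^2$.}
\end{equation}

Now introduce two variables $x_v'$ and $x_v''$ for each $v$ with
$x_v^2\in I$, and let $\sigma$ map both to $x_v$. Relabel $x_v^2$ by
$x_v'x_v''$. In a label $x_ux_v$ with $u\neq v$, replace $x_v$ by
$x_v'$ if $u\in A_v$ and by $x_v''$ if $u\in B_v$. By \eqref{eq-diag},
the new label of a cell contains both $x_v'$ and $x_v''$ only if the
cell contains $x_v^2$. So Lemma~\ref{lem-lift} applies. The relabeled
complex $\widetilde X$ supports a linear resolution of an edge ideal
$I_{\widetilde G}$, and $I$ is a specialization of $I_{\widetilde G}$.

We check that $\widetilde X$ is tight. This is clear for the variables
that have not been split. If a cell $P$ does not contain $x_v^2$, then
its vertices that are not divisible by $x_v'$ are those of $P$ or those
of $P\setminus v$, and the same holds for $x_v''$. If $P$ contains
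$x_v^2$, then $P\subset Q$ by \eqref{eq-star}. At a vertex $\xi$ of
$Q$, the exponents of $x_v'$ and $x_v''$ in the new label are
\[
\frac12\Bigl(\xi_v+\sum_{a\in A_v}\xi_a-\sum_{b\in B_v}\xi_b\Bigr)
\quad\text{and}\quad
\frac12\Bigl(\xi_v-\sum_{a\in A_v}\xi_a+\sum_{b\in B_v}\xi_b\Bigr).
\]
These linear forms are nonnegative on $P$, so each vanishes on a face.

As its resolution is linear, $\widetilde G$ has no gap. By
Proposition~\ref{prop-tight} and Corollary~\ref{cor-interval},
$I_{\widetilde G}$ is a specialization of a Ferrers ideal. Hence so is
$I$.
\end{proof}

The resolutions in \cite{NR} and \cite{DE} of ideals generated in
degree $d$ are subcomplexes of a product of $d$ simplices. Under a
topological hypothesis, which all contractible complexes satisfy, this
too is forced.

\begin{theorem} \label{thm-higher}
Let $I$ be a squarefree monomial ideal generated in degree $d$ that has
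a linear resolution on a simply connected Newton complex $X$. Then $I$
is a specialization of an ideal $J$ generated by monomials of the form
$y_{1,i_1}\cdots y_{d,i_d}$, and $X$ is isomorphic to a subcomplex of
the product of $d$ simplices that supports the minimal resolution of
$J$.
\end{theorem}

\begin{proof}
We regard the vertices of $X$ as $d$-subsets of $[n]$. Let $P$ be a
cell with label $x_W$, so that $\dim P=|W|-d$, and let $g$ be a vertex
of $P$. For $u\in W\setminus g$ the face $P\cap\RR^{g\cup\{u\}}$ has
dimension at most one, and each edge of $P$ at $g$ has this form. So
there are exactly $|W|-d$ such edges. The one that belongs to $u$
exchanges some $\varphi(u)\in g$ for $u$.

The sets $A_v=\{v\}\cup\varphi^{-1}(v)$, where $v\in g$, partition $W$.
The function $\sum_{u\in A_v}\xi_u$ is constant along the edges at $g$,
so it equals one on $P$. Hence every vertex of $P$ is a transversal of
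the partition. Every vertex has $|W|-d$ neighbors in $P$, and this is
the number of transversals that differ from it in one element.
Therefore all transversals are vertices, and $P$ is the product of the
simplices $\Delta_{A_v}$.

Call the sets $A_v$ the blocks of $P$. They do not depend on $g$, since
two elements of $W$ lie in the same block if and only if no vertex of
$P$ contains both. Inclusion gives a bijection from the blocks of a
face of $P$ to the blocks of $P$. These bijections are compatible with
each other, so they define a $d$-sheeted covering of $X$. The covering
is trivial because $X$ is simply connected. Thus we can number the
blocks of all cells consistently by $1,\ldots,d$.

Relabel the vertex with blocks $\{i_1\},\ldots,\{i_d\}$ by
$y_{1,i_1}\cdots y_{d,i_d}$, and put $\sigma(y_{k,i})=x_i$. This
identifies each cell with a face of $(\Delta_{[n]})^d$. The blocks of a
cell are disjoint, so Lemma~\ref{lem-lift} completes the proof.
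\end{proof}

\section{Blow-ups and split graphs} \label{sec-blow}

We turn to polyhedral complexes that need not be related to the Newton
polytope. The {\it $k$-th blow-up} $G^{(k)}$ of a graph $G$ on $[n]$
has the vertex set $[n]\times[k]$, and $(i,s)$ is adjacent to $(j,t)$
if and only if $ij$ is an edge of $G$. Algebraically, each variable is
replaced by the ideal of $k$ new variables. Blow-ups of Ferrers graphs
are again Ferrers graphs. The next result shows that
Theorem~\ref{thm-main} describes the largest class of graphs that is
closed under blow-ups and has polyhedral minimal resolutions.

\begin{theorem} \label{thm-blow}
For a graph $G$ without isolated vertices, the conditions in
{\rm Theorem~\ref{thm-main}} are equivalent to each of the following:
\begin{enumerate}
\item[(e)] For every $k$, the minimal resolution of $I_{G^{(k)}}$ is
supported on a polyhedral complex.
\item[(f)] For every $k$, the minimal resolution of $I_{G^{(k)}}$ is
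supported on a cell complex.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (c) passes from $G$ to $G^{(k)}$, as we may repeat each
interval $k$ times. So (c) implies (e) by Theorem~\ref{thm-main}.
Clearly, (e) implies (f).

Assume (f), and let $X$ support the minimal resolution of
$I_{G^{(k)}}$. For a map $f\colon[n]\to[k]$, let $X_f$ be the
subcomplex of cells that involve only the variables $x_{(i,f(i))}$. It
supports the minimal resolution of a copy of $I_G$. The vertex sets of
its cells form a family of sets of edges of $G$, which we call the
color of $f$. The number of possible colors does not depend on $k$. By
the product Ramsey theorem \cite[Section 5.1]{GRS}, for large $k$ there
are two-element sets $C_1,\ldots,C_n\subset[k]$ such that all
$f\in C_1\times\cdots\times C_n$ have the same color.

Fix such an $f$, a cell $P$ of $X_f$, and $v\in[n]$. Let $f'$ be the
element of the product that differs from $f$ only at $v$. Then $X_{f'}$
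has a cell $P'$ that corresponds to the same set of edges of $G$ as
$P$. The vertices of the face $P\cap P'$ are exactly the vertices of
$P$ that are not divisible by $x_{(v,f(v))}$. So $X_f$ is tight, and
(b) holds.
\end{proof}

For linear resolutions the use of Ramsey theory can be replaced by an
explicit obstruction. Call an asteroidal triple {\it double} if any two
of its vertices are joined by two paths that have no inner vertex in
common and contain no neighbor of the third.

\begin{proposition} \label{prop-double}
If $H$ is chordal and has a double asteroidal triple, then no cell
complex supports the minimal resolution of $I_G$.
\end{proposition}

\begin{proof}
Suppose that $X$ does, and let $\{a,b,c\}$ be the triple. Let $B$ be
the vertex set of a path in $H$ from $b$ to $c$ that contains no
neighbor of $a$. If $\tau\subset B$ is nonempty and $H[\tau]$ is
connected, then \eqref{eq-lin} shows that exactly one cell $P_\tau$ has
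the label $x_ax_\tau$. We claim that $x_ax_b$ and $x_ax_c$ are vertices
of $P_B$.

The ideal $(x_ax_u\mid u\in B)\subset I_G$ is resolved by a shifted
Koszul complex, whose basis elements $\kappa_\tau$, for
$\emptyset\neq\tau\subset B$, have degree $x_ax_\tau$. Let $\psi$ be a
multigraded comparison map to $\cF_X$. Since $\cF_X$ is linear,
$\psi(\kappa_\tau)$ is a $K$-linear combination of cells with label
$x_ax_\tau$. For $|\tau|\geq2$ we have
\[
\partial\psi(\kappa_\tau)=\sum_{u\in\tau}\pm x_u\,
\psi(\kappa_{\tau\setminus\{u\}}),
\]
and different summands involve different cells. By induction on
$|\tau|$, no $\psi(\kappa_\tau)$ is zero. The same formula then shows
that $P_{\tau\setminus\{u\}}$ is a facet of $P_\tau$ whenever both are
defined. Shortening the path from either end proves the claim.

Let $B'$ be the vertex set of a second such path, with
$B\cap B'=\{b,c\}$. The cell $P_B\cap P_{B'}$ contains $x_ax_b$ and
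$x_ax_c$, and its label divides $x_ax_bx_c$. By linearity it is an
edge. By symmetry we obtain three edges with label $x_ax_bx_c$,
contrary to \eqref{eq-lin}.
\end{proof}

\begin{corollary}
Suppose that $I_G$ has a linear resolution. Then $I_{G^{(2)}}$ has a
polyhedral minimal resolution if and only if $I_G$ is a specialization
of a Ferrers ideal.
\end{corollary}

\begin{proof}
We may delete the isolated vertices of $G$. Then $G$ is connected, as
it has no gap. The complement of $G^{(2)}$ is chordal, and an
asteroidal triple of $H$ gives rise to a double one in it. Now combine
Proposition~\ref{prop-double} with Theorems~\ref{thm-main}
and~\ref{thm-blow}.
\end{proof}

A {\it split graph} is a graph whose vertex set is the union of a
clique and an independent set. Its complement is chordal, so its edge
ideal has a linear resolution. Threshold graphs are split, and their
minimal resolutions are polyhedral by \cite{CN2}. This does not extend
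to all split graphs.

\begin{example} \label{ex-nine}
Let $G_0$ be the triangle with two pendant edges at each corner, so
that
\[
I_{G_0}=(ab,\ ac,\ bc,\ aa_1,\ aa_2,\ bb_1,\ bb_2,\ cc_1,\ cc_2).
\]
The graph $G_0$ is split, and $\{a,b,c\}$ is a double asteroidal triple
of its complement. So $I_{G_0}$ has a linear resolution, but over no
field is this resolution polyhedral.

Here the obstruction is easy to see directly. In a minimal resolution
the vertices $ab$, $bc$, $ac$ span a path, say with $bc$ in the middle.
Both $aa_1$ and $aa_2$ must be joined to $ab$ and to $ac$, and each of
the two resulting $4$-cycles must bound a cell. These two
quadrilaterals share two edges.
\end{example}

In fact, this is the typical behavior.

\begin{corollary} \label{cor-count}
At least $2^{\lfloor n^2/4\rfloor}$ graphs on $[n]$ have an edge ideal
with a linear resolution. For only $2^{o(n^2)}$ of them is this
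resolution supported on a polyhedral complex.
\end{corollary}

\begin{proof}
The lower bound counts the split graphs with a fixed clique of size
$\lfloor n/2\rfloor$. The graphs with a polyhedral linear resolution,
together with the edgeless graphs, form a class that is closed under
taking induced subgraphs. By a theorem of Alekseev \cite{A} and of
Bollob\'as and Thomason \cite{BT}, such a class has $2^{o(n^2)}$
members on $[n]$ if it omits some bipartite graph, some complement of a
bipartite graph, and some split graph. The graph with two disjoint
edges serves for the first two, and $G_0$ for the third.
\end{proof}

We conclude with an example which shows that the blow-ups in
Theorem~\ref{thm-blow} cannot be omitted.

\begin{example} \label{ex-net}
Let $G$ be the triangle with one pendant edge at each corner. Its edge
ideal is the polarization of $(a,b,c)^2$. The latter ideal is a
specialization of a Ferrers ideal by \cite{CN2}, so it has a linear
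resolution on a Newton complex. Polarizing the labels gives a
polyhedral minimal resolution of $I_G$. However, the corners of the
triangle form an asteroidal triple of $H$. Hence no Newton complex
supports the minimal resolution of $I_G$. The blow-up $G^{(2)}$
contains $G_0$ as an induced subgraph, so it has no polyhedral minimal
resolution at all. Thus, for a single graph with a linear resolution,
the existence of a polyhedral minimal resolution remains undecided in
general only when $H$ has an asteroidal triple but no double one.
\end{example}

\end{document}
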